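\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}

\begin{document}

\title[Surgeries on L-space twisted torus knots]
{A short proof of non left-orderability for surgeries on L-space twisted torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Tran's theorem that no surgery of slope at least $2g(K)-1$ on an L-space twisted torus knot $K=T^{l,m}_{p,pk\pm1}$ has left-orderable fundamental group. The proof works directly with the Wirtinger relations of a closed braid and treats the two signs together.
\end{abstract}

\maketitle

\section{Introduction}

An L-space is a rational homology 3-sphere $Y$ whose Heegaard Floer homology $\widehat{HF}(Y)$ has the smallest possible rank, namely $|H_1(Y;\BZ)|$. A group is left-orderable if it is nontrivial and has a total order preserved by left multiplication. Boyer, Gordon and Watson \cite{BGW} conjectured that, among irreducible rational homology 3-spheres, the L-spaces are exactly those whose fundamental groups are not left-orderable.

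Dehn surgery provides many test cases. By an L-space knot we mean a nontrivial knot $K\subset S^3$ on which some positive surgery is an L-space. The L-space surgeries on such a knot are those of slope at least $2g(K)-1$, where $g(K)$ denotes the genus \cite{OS}. The conjecture therefore predicts non left-orderability throughout this range.

Adding $m$ full twists to $l$ adjacent strands of the $(p,q)$-torus knot produces the twisted torus knot $T^{l,m}_{p,q}$. Vafaee \cite{Va} determined which of these are L-space knots when $q=pk\pm1$. After partial results in \cite{Jun,Nakae,CW,IT,CGHV}, Tran \cite{Tr} confirmed the prediction for this family.

\begin{thm}[Tran] \label{main}
Suppose that $K=T^{l,m}_{p,pk\pm1}$ is an L-space knot, where $p\ge2$, $k\ge1$, $m\ge1$ and $1\le l\le p-1$. For every $\frac rs\ge 2g(K)-1$, the result of $\frac rs$-surgery on $K$ has non left-orderable fundamental group.
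\end{thm}

Our convention that $K$ is nontrivial excludes only the unknot $T^{1,m}_{2,1}$. It has to be excluded, since its $0$-surgery has fundamental group $\BZ$.

The usual strategy, which Nie \cite{Nie20} formalized as property (D), is to let the group act on $\BR$ and argue in two steps. First one shows that a fixed point of the meridian is fixed by the whole group. Then one rules out actions in which the meridian has no fixed point. Tran carries out both steps for six subfamilies, using the two-generator presentations of \cite{CGHV}. Nie \cite{Nie20} converts the knots into 1-bridge braids by Markov moves, computes the groups of 1-bridge braids, and carries out both steps for those. He later extended this to all $(1,1)$ L-space knots \cite{Nie21}. Another route is Li's construction of taut foliations from left orders in Heegaard genus two \cite{Li}.

Recently Clay, Lu and Staruch \cite[Section 3]{CLS} found a very short argument for the second step, based on two long bridges in a positive diagram. Proposition \ref{bridge} below is their argument, restated for actions on $\BR$ and proved in full. Our contribution is an equally direct treatment of the first step. We carry a fixed point of the meridian along the knot, obtaining one point of $\BR$ for each strand of the braid, and we compare these $p$ points. Each case of Vafaee's classification then fails by a single chain of inequalities, which is the same for $pk+1$ and $pk-1$. We need no two-generator presentation, no rewriting of the longitude, and no conversion to 1-bridge braids.

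Section \ref{prelim} reads off from the braid what we need about the knot group and the genus, and recalls Vafaee's classification. Section \ref{pf} contains the proof of Theorem \ref{main}.

\section{Preliminary lemmas} \label{prelim}

Let $K=T^{l,m}_{p,q}$ be as in Theorem \ref{main}, with $q=pk+\epsilon$ and $\epsilon=\pm1$. Let $G$ be its knot group, with meridian $\mu$ and preferred longitude $\lambda$.

In an oriented diagram of $K$ we use the same letter for an arc and for its Wirtinger generator. The \emph{word} of a path along $K$ is obtained by writing $y^{e}$ each time the path goes under an arc $y$ at a crossing of sign $e$. We use two standard facts \cite[Chapter 3]{BZ}.
\begin{enumerate}
\item[(W1)] If a path from the arc $x$ to the arc $x'$ has word $w$, then $x=wx'w^{-1}$.
\item[(W2)] If a path starts on the arc $x$, runs once around $K$ and has word $w$, then the pair $(x,w)$ is conjugate to $(\mu,\mu^{\omega}\lambda)$, where $\omega$ is the writhe of the diagram.
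\end{enumerate}

We read braids from left to right, and number the positions so that the lower strand of the positive crossing $\sigma_i$ goes from position $i$ to position $i+1$. Thus $\sigma_i$ replaces the generators $(x,y)$ in these positions by $(y,y^{-1}xy)$, which have the same product. Put $\delta_n=\sigma_{n-1}\cdots\sigma_1$. In $\delta_n$ the $n$th strand passes over the first $n-1$ strands, and $\delta_n^n$ is a full twist. By definition, $K$ is the closure of the $p$-braid $\delta_l^{lm}\delta_p^{q}$.

\subsection{The knot group}

\begin{lemma} \label{strands}
The group $G$ has generators $x_1=\mu,x_2,\dots,x_p$ with the following property. Put $x_{p+1}=x_1$, $b=x_1\cdots x_p$, $z=x_1\cdots x_l$ and
$$
(u,j)=\begin{cases}(b^kx_1,\,k)&\text{if }\epsilon=1,\\ (b^k,\,k-1)&\text{if }\epsilon=-1,\end{cases}
\qquad\quad
h_i=\begin{cases}z^mu&\text{if }1\le i\le l,\\ u&\text{if }l<i<p,\\ b^{j}&\text{if }i=p.\end{cases}
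$$
Then $x_i=h_ix_{i+1}h_i^{-1}$ for $1\le i\le p$, and $h_1\cdots h_p\in\langle\mu,\lambda\rangle$.
\end{lemma}

\begin{proof}
The knot $K$ is the closure of
$$\delta_l^{lm}\cdot\delta_p^{pk}\cdot\sigma_{p-1}^{\epsilon}\cdots\sigma_1^{\epsilon}.$$
For $\epsilon=1$ this is the definition. For $\epsilon=-1$ this braid equals $\delta_l^{lm}(\sigma_1\cdots\sigma_{p-1})^q$, which is obtained from $\delta_l^{lm}\delta_p^q$ by conjugating by the half twist and then by a power of $\sigma_1\cdots\sigma_{p-1}$.

Let $x_1,\dots,x_p$ be the arcs at the start of this braid. They generate $G$, and we may take $\mu=x_1$. The $i$th strand runs from $x_i$ to $x_{i+1}$. By (W1) and (W2), it suffices to show that its word is $h_i$, up to multiplication on the left by a power of $x_i$. By (W1) again, in computing this word we may insert or delete powers of the arc on which we are currently travelling.

Consider a full twist $\delta_n^n$ with incoming arcs $y_1,\dots,y_n$. Its successive overarcs are $y_n$, $y_n^{-1}y_{n-1}y_n$, and so on, and their product is $y_1\cdots y_n$. Each strand travels along one of them and under the others, so the twist contributes $y_1\cdots y_n$ to each of its strands. Hence $\delta_l^{lm}$ contributes $z^m$ to the first $l$ strands, and $\delta_p^{pk}$ contributes $b^k$ to all strands.

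Finally, let $y_1,\dots,y_p$ be the arcs entering $\sigma_{p-1}^{\epsilon}\cdots\sigma_1^{\epsilon}$, so that $y_1\cdots y_p=b$. If $\epsilon=1$, the $p$th strand passes over the others along the arc $x_1$, and each of the others gains $x_1$. If $\epsilon=-1$, the $p$th strand passes under the others and gains $y_{p-1}^{-1}\cdots y_1^{-1}=y_pb^{-1}$, from which we may delete $y_p$.
\end{proof}

\subsection{The genus}

Let $D$ be the positive diagram of $K$ obtained by closing $\delta_l^{lm}\delta_p^q$, and let $c$ be its number of crossings.

\begin{lemma} \label{genus}
We have $c=p+2g(K)-1>p$. Moreover, $D$ has two distinct arcs each of which is the overarc of at least $p-1$ crossings.
\end{lemma}

\begin{proof}
For a knot presented as a closed positive braid, Seifert's algorithm gives a fiber surface, and hence a surface of minimal genus \cite{St}. Here the surface has $p$ disks and $c$ bands, so $2g(K)-1=c-p$. Since $K$ is nontrivial, $g(K)\ge1$ and $q\ge2$.

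Each of the $q$ factors $\delta_p$ contains an arc passing over $p-1$ crossings. This arc arrives in position $1$, so it ends at the next crossing it meets. These $q$ arcs are therefore distinct.
\end{proof}

\subsection{The L-space condition} \label{list}

For $q=pk\pm1>p$ and $2\le l\le p-1$, Vafaee \cite{Va} proved that $T^{l,m}_{p,q}$ is an L-space knot exactly when $l=p-1$, or when $m=1$ and $l\in\{2,p-2\}$. If $q=p-1$ and $l\le p-2$, we first rewrite $K$ as $T^{l,m}_{p-1,p}$. This is the usual symmetry in $p$ and $q$: the braid $\delta_l^{lm}(\sigma_1\cdots\sigma_{p-1})^{p-1}=\delta_l^{lm}\delta_{p-1}^{p-1}\sigma_{p-1}\delta_{p-1}$ destabilizes to $\delta_l^{lm}\delta_{p-1}^{p}$. So we may assume that we are in one of four cases:
\begin{enumerate}
\item $l=1$,
\item $l=p-1$,
\item $l=2$ and $m=1$,
\item $l=p-2$ and $m=1$.
\end{enumerate}

\section{Non left-orderable surgeries} \label{pf}

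Let $\frac rs\ge2g(K)-1$ with $s>0$, and suppose for a contradiction that the fundamental group $G/\langle\!\langle\mu^r\lambda^s\rangle\!\rangle$ of the $\frac rs$-surgery is left-orderable. Every countable left-orderable group acts on $\BR$ by increasing homeomorphisms with no global fixed point; see \cite[Theorem 6.8]{Gh} and \cite[Lemma 5.1]{BRW}. We thus obtain such an action of $G$ in which $\mu^r\lambda^s$ acts trivially. Note that an increasing homeomorphism and its positive powers have the same fixed points, and move every other point in the same direction.

\begin{proposition} \label{free}
The meridian $\mu$ has no fixed point in $\BR$.
\end{proposition}

\begin{proof}
Suppose that $\mu\alpha=\alpha$. Then $\lambda^s\alpha=\mu^{-r}\alpha=\alpha$, so $\lambda\alpha=\alpha$. In the notation of Lemma \ref{strands}, put $v=z^mu$ and $\alpha_i=h_i\cdots h_p\,\alpha$ for $1\le i\le p$. The lemma shows that $x_i\alpha_i=\alpha_i$ for all $i$, and that $\alpha_1=\alpha$. By construction,
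$$\alpha_p=b^j\alpha,\qquad \alpha_{l+1}=u^{p-l-1}\alpha_p,\qquad \alpha_1=v^l\alpha_{l+1}.$$
Also $u\alpha=b^k\alpha$ for either value of $\epsilon$.

If $b\alpha=\alpha$, these equations show that $u$ and $v$ fix $\alpha$. Then every $\alpha_i$ equals $\alpha$, so every generator $x_i$ fixes $\alpha$, which is impossible. After reversing $\BR$ if necessary, we may therefore assume that $b\alpha>\alpha$.

Since $0\le j\le k$, we have $\alpha\le\alpha_p\le u\alpha$ and $b\alpha_p>\alpha_p$. Since $u\alpha>\alpha$, the element $u$ moves every point of $[\alpha,u^{p-l}\alpha]$ to the right. This interval contains $I=[\alpha_1,\alpha_{l+1}]$, which in turn contains $\alpha_p$. On the other hand, $v$ moves no point $t\in I$ to the right, for otherwise $\alpha_1=v^l\alpha_{l+1}\ge v^lt>t\ge\alpha_1$. Thus
\begin{equation} \label{opposite}
vt\le t<ut\qquad\text{for all }t\in I.
\end{equation}
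We now go through the list in Section \ref{list}.

\smallskip
\underline{Case 1}: $l=1$. Here $z=x_1$, so $v\alpha_1=z^mu\alpha_1>z^m\alpha_1=\alpha_1$, contrary to \eqref{opposite}.

\smallskip
\underline{Case 2}: $l=p-1$. Here $z=bx_p^{-1}$, so $z\alpha_p=b\alpha_p>\alpha_p$. Hence $v\alpha_p=z^mu\alpha_p>z^m\alpha_p>\alpha_p$, contrary to \eqref{opposite}.

\smallskip
\underline{Case 3}: $l=2$ and $m=1$. The points $\alpha_3,\alpha_2,\alpha_1$ are consecutive in an orbit of $v$, so $\alpha_2\in I$. Then \eqref{opposite} gives the contradiction
$$\alpha_1=v\alpha_2=x_1x_2u\alpha_2>x_1x_2\alpha_2=x_1\alpha_2\ge x_1\alpha_1=\alpha_1.$$

\underline{Case 4}: $l=p-2$ and $m=1$. Here $z=bx_p^{-1}x_{p-1}^{-1}$ and $\alpha_{p-1}=u\alpha_p>\alpha_p$. Hence
$$v\alpha_p=z\alpha_{p-1}=bx_p^{-1}\alpha_{p-1}>bx_p^{-1}\alpha_p=b\alpha_p>\alpha_p,$$
contrary to \eqref{opposite}.
\end{proof}

For $f,f'\in G$, write $f<f'$ if $ft<f't$ for all $t\in\BR$, and define $f\le f'$ in the same way. Both relations are preserved by multiplication on either side. By Proposition \ref{free} and continuity, we may orient $\BR$ so that $\mu>1$. Then every Wirtinger generator is $>1$, since it is conjugate to $\mu$. The remaining argument is due to Clay, Lu and Staruch \cite{CLS}.

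\begin{proposition} \label{bridge}
If $x$ and $y$ are distinct arcs of $D$, each the overarc of at least $p-1$ crossings, then $y<x$.
\end{proposition}

\begin{proof}
The element $(\mu^{2g(K)-1}\lambda)^s$ acts as $\mu^{(2g(K)-1)s-r}$, and the exponent here is at most $0$. Hence $\mu^{2g(K)-1}\lambda\le1$. By Lemma \ref{genus}, this says that $\mu^c\lambda\le\mu^p$.

Let $w$ be the word of the path that starts on $x$ and runs once around $D$. By (W2) we have $w\le x^p$. The word $w$ is a product of $c>p$ Wirtinger generators, one for each crossing. Keep $p-1$ letters $x$ and one letter $y$, and delete the rest. Each deletion strictly decreases the product, so for some $0\le i\le p-1$ we get
$$x^iyx^{p-1-i}<w\le x^p.$$
Cancelling the powers of $x$ gives $y<x$.
\end{proof}

Lemma \ref{genus} provides two such arcs $x$ and $y$. Applying Proposition \ref{bridge} to them in both orders gives $y<x<y$. This contradiction proves Theorem \ref{main}.

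\begin{thebibliography}{CGHV}

\bibitem[BGW]{BGW} S. Boyer, C. McA. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

\bibitem[BRW]{BRW} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier \textbf{55} (2005), 243--288.

\bibitem[BZ]{BZ} G. Burde and H. Zieschang, \emph{Knots}, second edition, de Gruyter, Berlin, 2003.

\bibitem[CGHV]{CGHV} K. Christianson, J. Goluboff, L. Hamann and S. Varadaraj, \emph{Non-left-orderable surgeries on twisted torus knots}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2683--2696.

\bibitem[CLS]{CLS} A. Clay, J. Lu and T. Staruch, \emph{A combinatorial approach to obstructing left-orderability of Dehn fillings}, arXiv:2607.15603.

\bibitem[CW]{CW} A. Clay and L. Watson, \emph{Left-orderable fundamental groups and Dehn surgery}, Int. Math. Res. Not. (2013), no. 12, 2862--2890.

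\bibitem[Gh]{Gh} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. \textbf{47} (2001), 329--407.

\bibitem[IT]{IT} K. Ichihara and Y. Temma, \emph{Non-left-orderable surgeries and generalized Baumslag--Solitar relators}, J. Knot Theory Ramifications \textbf{24} (2015), 1550003.

\bibitem[Ju]{Jun} J. Jun, \emph{$(-2,3,7)$-pretzel knot and Reebless foliation}, Topology Appl. \textbf{145} (2004), 209--232.

\bibitem[Li]{Li} T. Li, \emph{Taut foliations of 3-manifolds with Heegaard genus 2}, Duke Math. J. \textbf{173} (2024).

\bibitem[Na]{Nakae} Y. Nakae, \emph{A good presentation of $(-2,3,2s+1)$-type pretzel knot group and $\BR$-covered foliation}, J. Knot Theory Ramifications \textbf{22} (2013), 1250143.

\bibitem[Ni1]{Nie20} Z. Nie, \emph{On 1-bridge braids, satellite knots, the manifold $v2503$ and non-left-orderable surgeries and fillings}, arXiv:2003.14296.

\bibitem[Ni2]{Nie21} Z. Nie, \emph{An explicit description of $(1,1)$ L-space knots, and non-left-orderable surgeries}, arXiv:2102.10891.

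\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem[St]{St} J. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978, 55--60.

\bibitem[Tr]{Tr} A. T. Tran, \emph{Non-left-orderable surgeries on L-space twisted torus knots}, Proc. Amer. Math. Soc. \textbf{148} (2020), 447--456.

\bibitem[Va]{Va} F. Vafaee, \emph{On the knot Floer homology of twisted torus knots}, Int. Math. Res. Not. (2015), no. 15, 6516--6537.

\end{thebibliography}

\end{document}
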